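\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\tod}{\stackrel{\mathrm d}{\longrightarrow}}
\newcommand{\toP}{\stackrel{\mathrm P}{\longrightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Gaussian fluctuations for random projections of $\ell_p^n$-balls]{A short proof of the Gaussian fluctuations for random projections of $\ell_p^n$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso-Guti\'errez, Prochno and Th\"ale proved a central limit theorem for the Euclidean norm of the projection of a random point of an $\ell_p^n$-ball onto a random subspace of growing dimension. We give a short proof of their theorem in its full generality. By symmetry, the characteristic function of the logarithm of this norm is a quotient of simpler characteristic functions. One of them tends to $1$, and each of the others involves a single sum of independent and identically distributed random variables. The one-dimensional central limit theorem then gives the result. No joint limit law and no covariance has to be determined.
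\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Many quantities attached to a convex body become Gaussian when the dimension is large. The best known example is Klartag's theorem \cite{Klartag} on the low-dimensional marginals of isotropic convex bodies. For the unit ball $\B_p^n$ of $\ell_p^n$ one can also describe the fluctuations of norms. Central limit theorems for the $\ell_q$-norm of a random point of $\B_p^n$ are due to Schmuckenschl\"ager \cite{Schmu} and to Kabluchko, Prochno and Th\"ale \cite{KPT1,KPT2}. Alonso-Guti\'errez, Prochno and Th\"ale considered the Euclidean norm of the projection of such a point onto a random subspace. They found its large deviations in \cite{APT18} and its Gaussian fluctuations in \cite{APT19}. The subject of this note is the main result of the latter paper.

The proof in \cite{APT19} represents the norm as a function of four sums, which form two dependent pairs, and of one further random variable. It expands this function of five variables, regroups the linear part into independent sums, computes the covariances and estimates the remainder. Johnston and Prochno \cite{JP} start from the same representation and obtain an improved rate of convergence for $p\neq2$. Such arguments can be shortened by quoting the multivariate central limit theorem and the delta method, as is done for a related problem in \cite{AMP}. One still needs the joint behavior of the dependent sums.

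The proof below does not look at the dependent sums jointly. Instead of dividing by a random normalization, we multiply by an independent copy of it. This leads to an exact identity between products of characteristic functions (Proposition \ref{prop:identity}), in which every sum appears in a factor of its own. We pass to the limit in each factor and then divide.

The theorem concerns a class of distributions introduced by Barthe, Gu\'edon, Mendelson and Naor \cite{BGMN}. Let $1\le p<\infty$, and write $\bU_{n,p}$ for the uniform distribution on $\B_p^n$ and $\bC_{n,p}$ for the cone probability measure on its boundary. Given a Borel probability measure $\bW$ on $[0,\infty)$, put
\begin{equation}\label{eq:measure}
\bP_{n,p,\bW}(\mathrm dx):=\bW(\{0\})\,\bC_{n,p}(\mathrm dx)+\Big(\int_{(0,\infty)}h_w(\|x\|_p)\,\bW(\mathrm dw)\Big)\,\bU_{n,p}(\mathrm dx),
\end{equation}
where
\[
h_w(r):=\frac{w^{n/p}\,e^{-wr^p/(1-r^p)}}{\Gamma(1+\frac np)\,(1-r^p)^{1+n/p}},\qquad 0\le r<1.
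\]
The choice $\bW=\delta_0$ gives $\bC_{n,p}$, and the exponential distribution with mean $1$ gives $\bU_{n,p}$. Let $\nu_{n,k}$ be the Haar probability measure on the $k$-dimensional subspaces of $\R^n$, and let $P_E$ be the orthogonal projection onto $E$.

\begin{thm}[{\cite[Theorem 1.1]{APT19}}]\label{thm:main}
Fix $1\le p<\infty$ and a probability measure $\bW$ on $[0,\infty)$. Suppose that the integers $k_n\in\{1,\dots,n\}$ satisfy $k_n\to\infty$ and $k_n/n\to\lambda\in[0,1]$. For each $n$, let $X_n$ and $E_n$ be independent, with distributions $\bP_{n,p,\bW}$ and $\nu_{n,k_n}$. Then
\[
\mathscr X_{n,p}:=n^{1/p}\sqrt{\frac{\Gamma(\frac1p)}{p^{2/p}\,\Gamma(\frac3p)}}\;\|P_{E_n}X_n\|_2-\sqrt{k_n}\ \tod\ \mathcal N\big(0,\sigma^2(p,\lambda)\big),
\]
where
\[
\sigma^2(p,\lambda):=\frac\lambda4\,\frac{\Gamma(\frac1p)\Gamma(\frac5p)}{\Gamma(\frac3p)^2}-\lambda\Big(\frac34+\frac1p\Big)+\frac12 .
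\]
\end{thm}

Here $\mathcal N(0,0)$ is the point mass at $0$. Half of the argument suffices for the cube.

\begin{thm}[{\cite[Theorem 1.3 (a)]{APT19}}]\label{thm:cube}
Let $k_n$ and $E_n$ be as above, and let $X_n$ be uniformly distributed in $[-1,1]^n$ and independent of $E_n$. Then
\[
\mathscr X_{n,\infty}:=\sqrt3\,\|P_{E_n}X_n\|_2-\sqrt{k_n}\ \tod\ \mathcal N\Big(0,\frac12-\frac{3\lambda}{10}\Big).
\]
\end{thm}

\begin{rmk}
The statement of Theorem 1.1 in the arXiv version of \cite{APT19} has $\frac34-\frac1p+\frac1{p^2}$ where we have $\frac34+\frac1p$. This is a misprint. For $p=2$, $k_n=n$ and $\bW=\delta_0$ the variable $\mathscr X_{n,p}$ vanishes identically, while the printed formula gives variance $\frac34$. The value stated above is the one that results from the proof in \cite{APT19}. It is also the one used in Remark 1.4 there and quoted in \cite[Section 2.1]{KPT2}.
\end{rmk}

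\begin{rmk}
The ingredients of the proof are known. The independence of radius and direction of a $p$-generalized Gaussian vector goes back to Schechtman and Zinn \cite{SZ} and to Rachev and R\"uschendorf \cite{RR}. Using it to write moments as quotients is a standard device, see for instance \cite{BGMN}, and statisticians know it as an application of Basu's theorem \cite{Basu}. Rotation invariance is used to separate the point from the subspace in \cite[Theorem 3.1]{APT18}. Closest in spirit is the work of Grote, Kabluchko and Th\"ale \cite{GKT} on random simplices, which contains distributional identities with independent factors on both sides and obtains limit theorems for volumes through their logarithms. What seems to be new here is the use of such a quotient, at imaginary exponents, to prove Theorem \ref{thm:main}. The argument concerns convergence in distribution only, and we do not reprove the Berry--Esseen bounds of \cite{APT19,JP}.
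\end{rmk}

Section \ref{sec:prelim} collects three elementary lemmas. In Section \ref{sec:proof} we prove the identity and deduce Theorem \ref{thm:main} (Part A) and Theorem \ref{thm:cube} (Part B).

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}
We write $\tod$ and $\toP$ for convergence in distribution and in probability as $n\to\infty$. If $V>0$ almost surely and $t\in\R$, then $\E V^{it}=\E e^{it\log V}$ is the characteristic function of $\log V$. All exponents $s$ below are purely imaginary, so $|V^s|=1$ and no question of integrability arises. By $G_m$ we denote a standard Gaussian vector in $\R^m$.

\subsection{Results in probability theory}
We use the classical central limit theorem, Slutsky's theorem and L\'evy's continuity theorem, all for real random variables (see \cite{Kallenberg}). Throughout, $k_n\to\infty$.

\begin{lemma}\label{lem:log}
Let $V_n$ be positive random variables and let $\xi$ be a real random variable. Then $\sqrt{k_n}\,(V_n-1)\tod\xi$ if and only if $\sqrt{k_n}\,\log V_n\tod\xi$.
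\end{lemma}

\begin{proof}
Either statement implies $V_n\toP1$. Since $(\log v)/(v-1)\to1$ as $v\to1$, Slutsky's theorem gives the other one.
\end{proof}

\begin{lemma}\label{lem:iid}
Let $q>0$, and let $\eta_1,\eta_2,\dots$ be independent, identically distributed and almost surely non-zero, with $\E|\eta_1|^{2q}<\infty$. Put $\mu:=\E|\eta_1|^q$ and $v:=\E|\eta_1|^{2q}/\mu^2-1$. If $m_n\ge k_n$ are integers with $k_n/m_n\to\theta$, then for every $t\in\R$,
\[
\E\bigg(\frac{\|(\eta_1,\dots,\eta_{m_n})\|_q}{(m_n\mu)^{1/q}}\bigg)^{it\sqrt{k_n}}\longrightarrow\ \exp\Big(-\frac{\theta v}{q^2}\cdot\frac{t^2}2\Big).
\]
\end{lemma}

\begin{proof}
Let $V_n:=(m_n\mu)^{-1}\sum_{j\le m_n}|\eta_j|^q$. The central limit theorem gives $\sqrt{k_n}\,(V_n-1)\tod\mathcal N(0,\theta v)$. By Lemma \ref{lem:log}, $\sqrt{k_n}\log V_n$ has the same limit. The expectation in question is its characteristic function at $t/q$.
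\end{proof}

\subsection{Geometry of $\ell_p^n$-balls}
The cone measure is defined by $\bC_{n,p}(A):=\bU_{n,p}([0,1]A)$ for Borel subsets $A$ of the boundary of $\B_p^n$. By scaling, $\bU_{n,p}([0,r]A)=r^n\,\bC_{n,p}(A)$ for $0\le r\le1$. Thus, in the polar coordinates $r=\|x\|_p$ and $u=x/\|x\|_p$,
\begin{equation}\label{eq:polar}
\bU_{n,p}(\mathrm dx)=nr^{n-1}\dif r\;\bC_{n,p}(\mathrm du),
\end{equation}
and the same formula, up to a constant, holds for Lebesgue measure on $\R^n$. Call a random vector $Y\ne0$ \emph{$p$-radial} if $Y/\|Y\|_p$ has distribution $\bC_{n,p}$ and is independent of $\|Y\|_p$. By \eqref{eq:polar}, every vector whose density is a function of $\|x\|_p$ is $p$-radial, and so is every vector with distribution \eqref{eq:measure}.

In particular, let $Z=(Z_1,\dots,Z_n)$ have density proportional to $e^{-\|x\|_p^p/p}$. Then $Z$ is $p$-radial, and its coordinates are independent and identically distributed. The substitution $y=x^p/p$ gives $M_p(q):=\E|Z_1|^q=p^{q/p}\,\Gamma(\frac{q+1}p)/\Gamma(\frac1p)$, so that
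\begin{equation}\label{eq:moments}
M_p(p)=1,\qquad M_p(2p)=p+1,\qquad \kappa_p:=\frac{M_p(4)}{M_p(2)^2}=\frac{\Gamma(\frac1p)\Gamma(\frac5p)}{\Gamma(\frac3p)^2}.
\end{equation}

The measure $\bW$ enters only through the next lemma. The substitution in its proof recovers the radial part of \cite[Theorem 3]{BGMN}.

\begin{lemma}\label{lem:radius}
If $X_n$ has distribution $\bP_{n,p,\bW}$, then $\sqrt n\,\log\|X_n\|_p\toP0$.
\end{lemma}

\begin{proof}
For $w>0$, the substitution $y=wr^p/(1-r^p)$ satisfies $r^{-p}=1+w/y$ and $\frac{\mathrm dy}{y}=\frac{p\dif r}{r(1-r^p)}$, and it gives
\[
nr^{n-1}h_w(r)\dif r=\frac{y^{n/p-1}e^{-y}}{\Gamma(n/p)}\dif y .
\]
By \eqref{eq:measure} and \eqref{eq:polar}, $\|X_n\|_p^{-p}$ is therefore distributed as $1+W/S_n$, where $W$ has distribution $\bW$ and $S_n$ is an independent gamma variable with shape $n/p$ and rate $1$. (The event $W=0$ accounts for the first term in \eqref{eq:measure}.) The mean and the variance of $S_n$ equal $n/p$, so $S_n/n\toP1/p$. Hence
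\[
0\le\sqrt n\,\log\Big(1+\frac W{S_n}\Big)\le\frac{W/\sqrt n}{S_n/n}\toP0 .\qedhere
\]
\end{proof}

\section{Proof of the central limit theorems}\label{sec:proof}

Both theorems rest on the following two identities.

\begin{proposition}\label{prop:identity}
Let $X$ be an almost surely non-zero random vector in $\R^n$, let $E$ be independent of $X$ with distribution $\nu_{n,k}$, where $1\le k\le n$, and let $s\in i\R$. Then
\begin{equation}\label{eq:A}
\E\|P_EX\|_2^s\cdot\E\|G_n\|_2^s=\E\|X\|_2^s\cdot\E\|G_k\|_2^s .
\end{equation}
If $X$ is $p$-radial, then also
\begin{equation}\label{eq:B}
\E\|X\|_2^s\cdot\E\|Z\|_p^s=\E\|X\|_p^s\cdot\E\|Z\|_2^s .
\end{equation}
\end{proposition}

\begin{proof}
For fixed $x\neq0$, the ratio $\|P_Ex\|_2/\|x\|_2$ is almost surely positive, and by rotation invariance its distribution does not depend on $x$. So there is a constant $a$ such that $\E\|P_EY\|_2^s=a\,\E\|Y\|_2^s$ for every $Y\neq0$ independent of $E$. Take $Y=X$ and $Y=G_n$. Since $\|P_EG_n\|_2$ is distributed as $\|G_k\|_2$, both sides of \eqref{eq:A} equal $a\,\E\|X\|_2^s\,\E\|G_n\|_2^s$.

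Likewise, with $b:=\int\|u\|_2^s\,\bC_{n,p}(\mathrm du)$, we have $\E\|Y\|_2^s=b\,\E\|Y\|_p^s$ for every $p$-radial $Y$. Take $Y=X$ and $Y=Z$. Both sides of \eqref{eq:B} equal $b\,\E\|X\|_p^s\,\E\|Z\|_p^s$.
\end{proof}

\subsection{Part A - The case $1\le p<\infty$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\mathscr X_{n,p}=\sqrt{k_n}\,(U_n-1)$ with $U_n:=n^{1/p}\|P_{E_n}X_n\|_2/\sqrt{k_nM_p(2)}$. Put
\[
A_n:=\frac{\|G_{k_n}\|_2}{\sqrt{k_n}},\qquad
B_n:=\frac{\|Z\|_2}{\sqrt{nM_p(2)}},\qquad
C_n:=\frac{\|G_n\|_2}{\sqrt n},\qquad
D_n:=\frac{\|Z\|_p}{n^{1/p}} .
\]
Fix $t\in\R$ and let $s:=it\sqrt{k_n}$. Multiply \eqref{eq:A} by $\E\|Z\|_p^s$, insert \eqref{eq:B}, and divide by $(k_nnM_p(2))^{s/2}$. The result is
\begin{equation}\label{eq:key}
\E U_n^s\cdot\E C_n^s\cdot\E D_n^s=\E\|X_n\|_p^s\cdot\E A_n^s\cdot\E B_n^s .
\end{equation}
By Lemma \ref{lem:radius} and $k_n\le n$, we have $\E\|X_n\|_p^s\to1$. By Lemma \ref{lem:iid} and \eqref{eq:moments}, each of $\E A_n^s,\dots,\E D_n^s$ converges to $e^{-\tau t^2/2}$, with $\tau$ as in the last row of this table:
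\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & A_n & B_n & C_n & D_n\\ \hline
(q,\theta,v) & (2,1,2) & (2,\lambda,\kappa_p-1) & (2,\lambda,2) & (p,\lambda,p)\\
\tau=\theta v/q^2 & 1/2 & \lambda(\kappa_p-1)/4 & \lambda/2 & \lambda/p
\end{array}
\]
These limits are non-zero, so we may divide in \eqref{eq:key} for large $n$. We obtain $\E U_n^s\to e^{-\sigma^2t^2/2}$, where
\[
\sigma^2=\frac12+\frac{\lambda(\kappa_p-1)}4-\frac\lambda2-\frac\lambda p=\sigma^2(p,\lambda).
\]
Note that $\sigma^2\ge0$, because $|\E U_n^s|\le1$. L\'evy's continuity theorem gives $\sqrt{k_n}\log U_n\tod\mathcal N(0,\sigma^2)$, and Lemma \ref{lem:log} completes the proof.
\end{proof}

\begin{rmk}
The proof also shows exactly what is required of the radius. Identity \eqref{eq:key} holds for arbitrary $p$-radial vectors $X_n$ independent of $E_n$. Hence $\E U_n^s\to e^{-\sigma^2t^2/2}$ if and only if $\E\|X_n\|_p^s\to1$. By Lemma \ref{lem:log}, the conclusion of Theorem \ref{thm:main} holds for such vectors if and only if $\sqrt{k_n}\,(\|X_n\|_p-1)\toP0$. For $k_n=n$, this is the sufficient condition used in \cite[Theorem 4.4]{PTT}.
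\end{rmk}

\subsection{Part B - The case $p=\infty$}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Keep $A_n$, $C_n$ and $s$ as above, and now put $U_n:=\sqrt{3/k_n}\,\|P_{E_n}X_n\|_2$ and $B_n:=\sqrt{3/n}\,\|X_n\|_2$. Then \eqref{eq:A} reads $\E U_n^s\cdot\E C_n^s=\E A_n^s\cdot\E B_n^s$. The coordinates of $X_n$ are independent, with second moment $\frac13$ and fourth moment $\frac15$. So Lemma \ref{lem:iid} applies to $B_n$ with $(q,\theta,v)=(2,\lambda,\frac45)$. Dividing as before, we get $\E U_n^s\to e^{-\sigma^2t^2/2}$ with
\[
\sigma^2=\frac12+\frac\lambda5-\frac\lambda2=\frac12-\frac{3\lambda}{10}.
\]
Since $\mathscr X_{n,\infty}=\sqrt{k_n}\,(U_n-1)$, the claim follows from L\'evy's continuity theorem and Lemma \ref{lem:log}.
\end{proof}

\end{document}
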